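# Blind discriminant analysis for matrix-valued data with many groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider unlabeled $p\times q$ matrices drawn from a mixture of $K$ matrix normal distributions whose common row and column covariance matrices are unknown. Let $m=\min\{p,q\}$ and $t=\lceil\log K/\log m\rceil$, and suppose that $m$ exceeds a constant multiple of $t^2$. We show that the covariance structure and the mixture density can be estimated with $(pq)^{O(t)}$ observations and operations, up to logarithmic factors in the condition number. Nothing is assumed about the means or the mixing proportions. For matrices whose sides are polynomially related, the cost is thus polynomial in both the dimension and the number of groups. We also recover Fisher's discriminant subspace and classify at the optimal order of separation. A statistical query lower bound matches the order of the exponent. The main tool is an index that compares the within-group variances of two projections without locating any of the groups.

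## 1 Introduction

Linear discriminant analysis (LDA) separates $K$ normal groups with means $\mu_k\in\mathbb R^D$ and common covariance matrix $\Sigma$ by projecting on the directions $\Sigma^{-1}(\mu_k-\mu_l)$. A long-standing goal of projection pursuit is to find such directions blindly, that is, without group labels (Huber, 1985; Peña and Prieto, 2001). When $D$ and $K$ are both large, three obstacles appear.

i) The within-group covariance matrix is not observed. The total covariance matrix confounds it with the spread of the means, and many groups can jointly imitate normal noise in all moments of low order.

ii) Estimators for arbitrary normal mixtures run in polynomial time only for fixed $K$ (Belkin and Sinha, 2010; Moitra and Valiant, 2010). For a common covariance matrix, Buhai and Steurer (2023) reach quasi-polynomial time, assuming separated groups and proportions that are not too small.

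iii) The difficulty appears to be inherent. Statistical query algorithms need $D^{\Omega(K)}$ resources even when the covariance matrix is common (Diakonikolas et al., 2017), and lattice assumptions exclude polynomial time (Bruna et al., 2021).

Radojičić et al. (2021) proposed that the high-dimensional difficulties of projection pursuit can be avoided when the observations are matrices. They worked with the model

$$
X\sim\sum_{k=1}^K\alpha_k\,\mathcal N_{p\times q}(T_k,A,B),\tag{1}
$$

in which an observation from group $k$ is $T_k+A^{1/2}ZB^{1/2}$ and $Z$ has independent standard normal elements. For $K=2$, fixed dimensions and all but three values of $\alpha_1$, they proved that kurtosis-based indices consistently estimate the LDA projection. This leaves open the question behind their proposal: does the matrix structure remove the obstacles above?

We answer this question for model (1). Write $D=pq$, $m=\min\{p,q\}$ and $t=\lceil\log K/\log m\rceil$. Our standing assumption is that $m$ is at least a constant multiple of $t^2$, which for large $m$ admits every $K\le e^{\sqrt m}$.

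i) The covariance matrix $\Sigma=B\otimes A$ can be estimated to relative accuracy $\rho$ at cost $(D/\rho)^{O(t)}$, whatever the means and proportions are (Theorem 1). This yields the LDA subspace without any separation between the groups (Corollary 1).

ii) The mixture density can be estimated to total variation error $\varepsilon$ at cost $D^{O(t)}+(DK/\varepsilon)^{O(1)}$. At the same cost, groups with separation of order $\sqrt{\log(K/\varepsilon)}$ are classified with error $\varepsilon$ (Theorem 2).

iii) The exponent of $1/\rho$ has the right order for all estimators, and the exponent of $D$ matches a statistical query lower bound (Theorem 3).

We have suppressed a squared logarithm of the condition number of $\Sigma$. If $\max\{p,q\}\le m^a$, then $D^t\le DK^{a+1}$. For square matrices, for example, the cost in ii) is one fixed polynomial in $D$, $K$ and $1/\varepsilon$. In general, the matrix structure reduces the exponent from $K$ to $\log K/\log m$.

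Matrix normal mixtures are usually fitted by EM (Viroli, 2011), whose high-dimensional analysis assumes separation and a good starting value (Mai et al., 2022). Kronecker covariance estimation is well understood for a single group (Drton et al., 2021; Franks et al., 2021). The closest predecessors of Theorem 1 estimate a scalar noise level: Lindsay (1989) and Wu and Yang (2020) use the singularity of a moment matrix in one dimension, and Hsu and Kakade (2013) use the smallest covariance eigenvalue when $K\le D$. We know of no earlier guarantee for (1) that holds for arbitrary means and is polynomial in $K$.

Once $\Sigma$ is known, the problem becomes that of a mixture with identity covariance. Liu and Li (2022) and Diakonikolas and Kane (2025) gave polynomial-time algorithms for it under conditions on the means, and polynomial-time density estimation is the subject of the recent paper of Do and Dao (2026). We claim no novelty for that step, but prove the version we need to keep the paper self-contained. Our contribution is the removal of the unknown covariance, which is the source of obstacle iii).

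Section 2 fixes the notation. Section 3 introduces the index and states the covariance result, and Section 4 draws its consequences for group separation. Section 5 gives the lower bounds, Section 6 specifies the algorithms and Section 7 discusses extensions and limitations. Appendix A treats identity covariance, and Appendix B contains the remaining proofs.

## 2 Notation

We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor and for the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, also for complex arguments. The upper left $i\times j$ block of $Y$ is $Y^{[i,j]}$. For positive definite matrices or numbers, $S_1\approx_\rho S_2$ means $e^{-\rho}S_2\preceq S_1\preceq e^\rho S_2$. The ratio of the extreme eigenvalues of $S_2^{-1}S_1$ is $\operatorname{cond}(S_1,S_2)$. All implicit constants are absolute, and $\rho,\varepsilon\in(0,1/2)$.

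A *$K$-mixture with covariance $S$* is a mixture of at most $K$ normal distributions, each with covariance matrix $S$. A *difference* is $(X-X^*)/\sqrt2$ for two fresh observations. It is *pure* if both come from the same group, which has probability $\sum_k\alpha_k^2\ge1/K$.

The *cost* of a procedure is its number of observations and real operations. Elementary functions, symmetric eigendecompositions and random number generation are taken to be exact, and a procedure is stopped if it exceeds its stated cost. A *density estimate* is a density that can be evaluated up to normalization, and sampled from, at an expected cost within the same bound.

The procedures are given $K$ and an upper bound $\kappa\ge3$ on the condition number of $\Sigma=B\otimes A$. The following assumption is in force except in Section 3.1 and Appendix A.

**Assumption 1.** The integer $t\ge1$ satisfies $K\le m^t$ and $m\ge C_0t^2$, where $C_0$ is a sufficiently large absolute constant.

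## 3 Covariance estimation without labels

### 3.1 Second moments and few groups

For $u\in\mathbb R^p$, the one-sided projection $X'u$ is a $K$-mixture with covariance $(u'Au)B$. Two such projections therefore have proportional within-group covariance matrices. The ratios $\gamma=u_2'Au_2/u_1'Au_1$ determine $A$ up to scale.

For few groups, $\gamma$ is easy to find. The matrix $\operatorname{Cov}(X'u_2)-\gamma\operatorname{Cov}(X'u_1)$ has rank at most $2K-2$. Hence, if $K\le q/4$, the median eigenvalue of $\operatorname{Cov}(X'u_1)^{-1}\operatorname{Cov}(X'u_2)$ is exactly $\gamma$. When $K>q$, the means can produce any between-group covariance matrix and this argument fails.

### 3.2 An index for many groups

Let $y_1,y_2$ be independent $K$-mixtures in $\mathbb R^m$ with covariances $S_1$ and $S_2=\gamma S_1$, and put

$$
v=y_1+y_2,\qquad w_\lambda=(1-\lambda)y_2-\lambda y_1 .
$$

At $\lambda_*=\gamma/(1+\gamma)$, the vectors $v$ and $w_\lambda$ are independent given the labels. For an even integer $s$ and a small $\beta>0$, define

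$$
H(\lambda)=\mathrm E\{\omega\,v^{\otimes s}(w_\lambda^{\otimes s})'\},\qquad \omega=\exp\{-\beta(\|y_1\|^2+\|y_2\|^2)/2\}.
$$

We regard $H(\lambda)$ as a matrix on the space of symmetric tensors, which has dimension $N=\binom{m+s-1}{s}$. The weight $\omega$ suppresses distant groups. Our index is the median singular value of the matrix of scaled Taylor coefficients,

$$
\tau(\lambda)=\sigma_{\lceil N/2\rceil}\{M(\lambda)\},\qquad M(\lambda)=\Big[H(\lambda),\ \beta H^{(1)}(\lambda),\ \ldots,\ \frac{\beta^s}{s!}H^{(s)}(\lambda)\Big],\tag{2}
$$

where the singular values are in decreasing order.

Conditional independence forces $H(\lambda_*)$ to have low rank, a familiar fact for latent class models (Kasahara and Shimotsu, 2014). This alone does not exclude low rank at other values of $\lambda$, where the means might cancel the correlation of the noise. We therefore use multiplicity. For $a$ in a subspace of more than half the full dimension, the polynomial $a'H(\lambda)$ nearly vanishes to order well above $s/2$ at $\lambda_*$. Two such subspaces must intersect, and a nonzero polynomial of degree $s$ cannot have two roots of that order. So $\tau$ is small only near $\lambda_*$.

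**Lemma 1.** *Let $y_1,y_2$ be independent $K$-mixtures in $\mathbb R^m$. Suppose that their covariances have condition numbers at most $m^{24}$ and satisfy $S_2\approx_{\rho_0}\gamma S_1$, where $\rho_0=\rho^2m^{-1200}$. Then Algorithm 1, which minimizes the sample version of (2), has cost $(m/\rho)^{O(t)}$ and returns $\hat\gamma\approx_\rho\gamma$ with probability at least $0.9$.*

### 3.3 General results

Lemma 1 requires a rough standardization of the data. A bounded number of pure differences is enough for this, and such a batch can be found by trial.

**Lemma 2.** *Under (1), Algorithm 2 has cost $(DK)^{O(1)}$ and, with probability at least $0.99$, returns $A_0,B_0$ such that $\operatorname{cond}(A^{[m,m]},A_0)\le m^{24}$ and $\operatorname{cond}(B^{[m,m]},B_0)\le m^{24}$.*

The two lemmas lead to our main result.

**Theorem 1.** *Assume that (1) holds, with arbitrary means and proportions. Then Algorithm 3 has cost $(D/\rho)^{O(t)}\log^2\kappa$ and returns a Kronecker product $\hat\Sigma$ such that $\hat\Sigma\approx_\rho\Sigma$ with probability at least $0.98$.*

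The groups may overlap, lie arbitrarily far apart or be too rare to appear in the sample. The estimator does not need to locate them.

## 4 Group separation

### 4.1 Optimal projections

By Lemma 2 of Radojičić et al. (2021), the LDA direction between groups $k$ and $l$ is $W_{kl}=A^{-1}(T_k-T_l)B^{-1}$. Let $\|W\|_\Sigma=\|A^{1/2}WB^{1/2}\|_F$ be the within-group standard deviation of $\langle W,X\rangle$. Then $\Delta_{kl}=\|W_{kl}\|_\Sigma$ is the Mahalanobis distance between the two groups.

**Corollary 1.** *Assume that (1) holds with $\alpha_k\ge\alpha$ for all $k$. At cost $\{D/(\alpha\varepsilon)\}^{O(t)}\log^2\kappa$ one can compute a space $\mathcal W$ of matrices, of dimension at most $K-1$, such that with probability at least $0.9$,*

$$
\min_{W\in\mathcal W}\|W-W_{kl}\|_\Sigma\le\varepsilon(1+\Delta_{kl})\qquad\text{for all }k,l.
$$

### 4.2 Density estimation and classification

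For the next result it suffices to apply Theorem 1 with $\rho=D^{-O(1)}$, however large $K/\varepsilon$ is. The remaining covariance error can be represented by additional groups. This keeps the exponent of $K/\varepsilon$ free of $t$.

**Theorem 2.** *Assume that (1) holds, with arbitrary means and proportions. Each of the following can be computed at cost*

$$
D^{O(t)}\log^2\kappa+(DK/\varepsilon)^{O(1)},
$$

*with success probability at least $0.9$.*

*i) A density estimate within total variation distance $\varepsilon$ of the distribution of $X$.*

*ii) A linear discriminant rule whose misclassification probability is at most $\varepsilon$, up to relabeling, provided that $\min_{k\ne l}\Delta_{kl}\ge C\sqrt{\log(K/\varepsilon)}$ for a sufficiently large absolute constant $C$.*

Separation of this order is needed even when the parameters are known, as equally likely groups at the vertices of a regular simplex show.

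## 5 Lower bounds

A statistical query algorithm (Kearns, 1998) adaptively chooses functions of one observation with values in $[-1,1]$. It receives their expectations up to an adversarial error, called the tolerance. A tolerance of $n^{-1/2}$ models a sample of size $n$.

**Theorem 3.** *Let $q=m$, $t\ge2$ and $K=m^t$. The following hold even when $B=I$ and $I/2\preceq A\preceq I$.*

*i) Let $\rho\le1/6$. An estimator that achieves $\hat\Sigma\approx_\rho\Sigma$ with probability $0.9$ throughout (1) needs at least $0.8\,(6m\rho)^{-\lfloor t/2\rfloor}$ observations.*

*ii) Let $p\ge m^{512}$. No algorithm that makes at most $e^{\sqrt p/6}$ statistical queries of tolerance $2p^{-t/16}$ estimates the density within total variation distance $0.4$, with probability $2/3$, throughout (1).*

If $p<m^{512}$, then $K>D^{t/513}$, and order $K$ observations are needed merely to learn the proportions of $K$ distant groups. Thus there is a lower bound of the form $D^{\Omega(t)}$ for every shape of the matrices.

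## 6 Algorithms

Every use of the data below takes fresh observations. We have not tried to optimize the constants.

**Algorithm 1: variance ratio with accuracy $\rho$.**

1. Put $s=64t$, $\ell=m^{50}$ and $\beta=\rho^2\ell^{-22}$.
2. For $i=1,2$, let $\nu_i$ be the smallest squared norm among $10K$ differences of $y_i$. Draw one more observation $y_i^*$, and replace all later observations $y_i$ by $(2m^{25}/\nu_i)^{1/2}(y_i-y_i^*)$.
3. Estimate $H$ by an average over $\lceil\beta^{-7s}\rceil$ pairs. Let $\hat\lambda$ minimize the resulting index (2) over the multiples of $\beta$ in $[0,1)$.
4. Return $(\nu_2/\nu_1)\,\hat\lambda/(1-\hat\lambda)$.

The next algorithm applies the flip-flop update of Dutilleul (1999) to blocks of doubling size. Small random subsets of matrix observations are also used for robust estimation by Mayrhofer et al. (2025). For two pairs $c=(A_1,B_1)$ and $c^*=(A_2,B_2)$ of positive definite $m\times m$ matrices, let $a_1\ge\dots\ge a_m$ and $b_1\ge\dots\ge b_m$ be the eigenvalues of $A_2^{-1}A_1$ and $B_2^{-1}B_1$. We call these the eigenvalues of $c$ relative to $c^*$, and set

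$$
\delta(c,c^*)=\max\{a_1b_h,\ a_hb_1\},\qquad h=\lceil m/2\rceil .
$$

**Algorithm 2: initial estimate.**

1. Draw differences $Y_1,\dots,Y_{100}$ and set $j=1$, $\hat A=\hat B=1$. While $j<m$, put $j_+=\min\{2j,m\}$ and update simultaneously
$$
\hat A\leftarrow\sum_iY_i^{[j_+,j]}\hat B^{-1}(Y_i^{[j_+,j]})',\qquad \hat B\leftarrow\sum_i(Y_i^{[j,j_+]})'\hat A^{-1}Y_i^{[j,j_+]},\qquad j\leftarrow j_+ .
$$
2. Run step 1 a total of $10K^{100}$ times to obtain a list of candidates $(\hat A,\hat B)$.
3. Draw $10K$ new differences $Y_i$. Rescale each candidate so that $\min_i\|\hat A^{-1/2}Y_i^{[m,m]}\hat B^{-1/2}\|_F=1$.
4. Return a candidate $c$ such that $\delta(c,c^*)\le m^{12}$ for every candidate $c^*$.

**Algorithm 3: covariance estimate with accuracy $\rho$.** Each call of Algorithm 1 here stands for the median of $\lceil C\log(D\log\kappa)\rceil$ independent runs, where $C$ is a large constant.

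1. Obtain $(A_0,B_0)$ from Algorithm 2 and put $\zeta=\rho^2m^{-1200}/100$.
2. Define $\hat a(0)=0$. For $u\ne0$, let $\hat a(u)$ be the output of Algorithm 1 with accuracy $\zeta/(2p)$, applied to independent copies of $y_1=B_0^{-1/2}(X^{[p,m]})'e_1$ and $y_2=B_0^{-1/2}(X^{[p,m]})'u$.
3. Start from $F=I_p$ and repeat the following $\lceil\log\kappa\rceil+2$ times. Form the symmetric matrix with elements $G_{ij}=\{\hat a(Fe_i+Fe_j)-\hat a(Fe_i-Fe_j)\}/4$, $i\le j$, and update $F\leftarrow F(G+2\zeta\|G\|I)^{-1/2}$. At the end, put $\hat A=(FF')^{-1}$.
4. Obtain $\hat B$ in the same way from $X'$ and $A_0$.
5. Let $\hat\gamma$ be the output of Algorithm 1 with accuracy $\rho/2$, where $y_1\sim\mathcal N(0,I_m)$ and $y_2$ consists of the first $m$ coordinates of $\hat B^{-1/2}X'e_1$. Return $\hat\Sigma=\hat\gamma\,\hat B\otimes\hat A$.

## 7 Discussion

Radojičić et al. (2021) also raise the extension to general tensors. Our results apply to them directly, because any split of the modes into two sets turns a tensor normal mixture into model (1). If the tensor has two or more sides of equal length, the split can be chosen with $m\ge D^{1/3}$. Under Assumption 1, the cost in Theorem 2 is then polynomial, with an exponent that does not depend on the order of the tensor.

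Our constants are far too large for practical use, and we therefore report no simulations. Only the median eigenvalue of Section 3.1 is immediately usable. The density estimate in Theorem 2 is not itself a $K$-mixture, and we have not analyzed rounding errors or outliers.

Theorem 3 ii) is the usual form of evidence for computational hardness, but it does not bind every algorithm. In particular, our own procedures use individual observations and are not stated as statistical query algorithms.

Two cases remain open. One is that of very thin matrices, for which Assumption 1 fails and the exponent must pass from $\log K/\log m$ to its vector value. The other is that of group-specific matrices $A_k,B_k$, where no single $\lambda_*$ need give independence in all groups.

## Appendix A. Mixtures with identity covariance

In this appendix, $x$ is a $K$-mixture in $\mathbb R^D$ with covariance $I$, means $\mu_k$ and proportions $\alpha_k$. The letter $g$, with or without subscripts, denotes independent standard normal vectors, and $\phi$ is their density.

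**Proposition A1.**

*i) Let $J\ge\max\{K,2\}$. At cost $(DJ)^{O(1)}$ one can attach a center to each of $J$ fresh observations so that, with probability at least $0.99$, every center is within $O(\sqrt{\log J})$ of the group mean of its observation.*

*ii) At cost $(DK/\varepsilon)^{O(1)}$ one can compute a density estimate whose total variation error is at most $\varepsilon$ with probability at least $0.95$.*

The recursive subspaces and the test on pairs below follow Liu and Li (2022) and Diakonikolas and Kane (2025). Splitting an observation by adding and subtracting noise is known as data fission (Leiner et al., 2025). For fitting densities by positive semidefinite forms, see Marteau-Ferey et al. (2020) and, for normal mixtures, arXiv:2612.38154.

Let $z=\mu+\sigma(g_1+ig_2)/\sqrt2$. Distinct monomials in $z-\mu$ are orthogonal in $L^2$. Hence $\mathrm Ez^{\otimes j}=\mu^{\otimes j}$ and, for every tensor $a$ of order $j$,

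$$
\mathrm E|\langle a,z^{\otimes j}\rangle|^2\le\|a\|^2\sum_{l=0}^j\binom jl^2l!\,\sigma^{2l}\|\mu\|^{2(j-l)}\le\|a\|^2(\|\mu\|^2+j\sigma^2)^j.\tag{3}
$$

**Lemma A1.** *Let $s\ge1$, $R\ge2\sqrt s$ and $\eta\in(0,1)$. At cost $(2^sDK/\eta)^{O(1)}$ one can compute representations of matrices $U_0,\dots,U_s$, each with at most $K$ orthonormal columns, from which $U_j'z^{\otimes j}$ can be evaluated in $(sDK)^{O(1)}$ operations. With probability at least $1-\eta$,*

$$
\|(I-U_jU_j')\mu_k^{\otimes j}\|\le\eta R^j\qquad\text{whenever }j\le s,\ \alpha_k\ge\eta\text{ and }\|\mu_k\|\le R.
$$

*Proof.* Given the label $k$, the vectors $z_\pm=x\pm g+i\sqrt2g_\pm$ are independent and of the form above, with $\mu=\mu_k$ and $\sigma^2=4$. Put $U_0=1$. Given $U_{j-1}$, let

$$
F(z)=R^{-j}\operatorname{Re}\{(U_{j-1}\otimes I)'z^{\otimes j}\},\qquad \bar F=F\,1\{\|F\|\le2^{s+1}sKD/\eta\}.
$$

For a group as in the statement, (3) gives $\mathrm E_k\|F\|^2\le2^sKD$, so $\|\mathrm E_k\bar F-\mathrm E_kF\|\le\eta/(2s)$. Whatever the other groups are,

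$$
\Gamma=\mathrm E\{\bar F(z_+)\bar F(z_-)'\}=\sum_k\alpha_k(\mathrm E_k\bar F)(\mathrm E_k\bar F)'
$$

is positive semidefinite and has rank at most $K$. Since $\bar F$ is bounded, a symmetrized sample average $\hat\Gamma$ achieves $\|\hat\Gamma-\Gamma\|\le\xi:=\eta^3/(8s^2)$ with probability $1-\eta/s$ within the stated cost.

Let $Q_j$ contain the $K$ leading eigenvectors of $\hat\Gamma$, or all of them if there are fewer, and put $U_j=(U_{j-1}\otimes I)Q_j$. A unit vector $e$ orthogonal to $Q_j$ satisfies $e'\Gamma e\le2\xi$. Hence $|e'\mathrm E_kF|\le\sqrt{2\xi/\eta}+\eta/(2s)=\eta/s$. As $\mathrm E_kF=R^{-j}(U_{j-1}\otimes I)'\mu_k^{\otimes j}$, the error $R^{-j}\|(I-U_jU_j')\mu_k^{\otimes j}\|$ grows by at most $\eta/s$ in each step. Evaluation uses the recursion $U_j'z^{\otimes j}=Q_j'\{(U_{j-1}'z^{\otimes(j-1)})\otimes z\}$. ∎

*Proof of Proposition A1 i).* Let $s=\lceil C\log J\rceil$ with $C$ large, and $R_0=\sqrt{512s}$. Consider the radii $R_0,2R_0,4R_0,\dots$, up to the first one, $R_{\max}$, that is at least $4\sqrt D$. For independent observations $x_0,x$, the vector $y=(x-x_0)/\sqrt2$ is a $K^2$-mixture with covariance $I$. Denote its mean given the labels by $\theta$.

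For each radius $R$, apply Lemma A1 to $y$ and call the last matrix $V_R$. We condition on the success of these applications. With $z=y+ig$, accept the pair $(x_0,x)$ if

$$
\|y\|\le R_{\max}/2\qquad\text{and}\qquad\|V_R'z^{\otimes s}\|\le(R/8)^s\ \text{ for every radius }R.
$$

If $\theta=0$, normal concentration and (3) bound the rejection probability by $e^{-R_{\max}^2/32}+\sum_RK^2(128s/R^2)^s\le e^{-s}$. If $\|\theta\|>R_{\max}$, the acceptance probability is at most $e^{-\|\theta\|^2/8}$.

Suppose that $R/2<\|\theta\|\le R$ and that the pair of labels has probability at least $\eta$. Put $e=\theta/\|\theta\|$. Then $|\langle e,z\rangle|\ge R/4$ except with probability $e^{-R^2/32}$. On that event, acceptance implies

$$
|\langle(I-V_RV_R')e^{\otimes s},z^{\otimes s}\rangle|\ge(R/4)^s-(R/8)^s\ge(R/8)^s .
$$

The first tensor has norm at most $2^s\eta$, so by (3) this has probability at most $512^s\eta^2$. The remaining pairs of labels have total probability at most $K^2\eta$. For a suitable $\eta=(DJ)^{-O(1)}$ we obtain

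$$
\mathrm E\big[\|\theta\|\,1\{\text{accept},\ \|\theta\|>R_0\}\big]\le e^{-8s}+R_{\max}(512^s\eta^2+K^2\eta)\le e^{-s}.\tag{4}
$$

Let $\xi=10^{-4}J^{-2}$. By Markov's inequality and a union bound, with probability $0.999$ each of the $J$ given observations $x_0$ has three properties. Its group $k$ has $\alpha_k\ge\xi$, its acceptance probability $\pi$ against a fresh $x$ is at least $\xi/2$, and the expectation in (4) conditional on $x_0$ and $k$ is at most $\xi$.

Conditioning a standard normal vector on an event of probability $\pi$ moves its mean by at most $\sqrt{2\log(1/\pi)}$. Therefore

$$
\|\mathrm E(x\mid x_0,\text{accept})-\mu_k\|\le\sqrt2R_0+2\sqrt2+\sqrt{2\log(2/\xi)}=O(\sqrt{\log J}).
$$

Accepted points lie within $R_{\max}$ of $x_0$. Their averages over $(DJ)^{O(1)}$ trials therefore estimate all $J$ conditional means to within one, with probability $0.999$. We take these averages as the centers. ∎

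*Proof of Proposition A1 ii).* We obtain error $O(\sqrt{\varepsilon\log(K/\varepsilon)})$, which suffices after replacing $\varepsilon$ by $\{\varepsilon/(CK)\}^4$.

Apply i) with $J=\lceil100K/\varepsilon\rceil$ to get centers $c_1,\dots,c_J$ with accuracy $R=O(\sqrt{\log J})$. Call a group covered if $\alpha_k\ge\varepsilon/K$ and it generated one of the $J$ observations. Since $\sum_k\alpha_k(1-\alpha_k)^J\le K/J$, the covered groups have total weight at least $1-2\varepsilon$ with probability $0.99$.

Fix a center and take it as the origin. Apply Lemma A1 with $s=\lceil C\log J\rceil$, radius $2\sqrt s\ge R$ and $\eta\le\varepsilon/K$. For a covered group with mean $\mu$, $\|\mu\|\le R$, and $z=x+ig$,

$$
\sqrt{\phi(x-\mu)/\phi(x)}=\mathrm E_g\,e^{\langle\mu,z\rangle/2-\|\mu\|^2/8}.
$$

Let $\Psi(z)=(U_j'z^{\otimes j}/\sqrt{2^jj!})_{0\le j\le s}$ and $b=e^{-\|\mu\|^2/8}\Psi(\mu)$, so that $\|b\|^2\le e^{R^2/2}$. For $x\sim\phi$, expanding the exponential and using the first bound in (3) gives

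$$
\mathrm E\big|e^{\langle\mu,z\rangle/2-\|\mu\|^2/8}-b'\Psi(z)\big|^2\le\eta^2e^{2s}+2^{-s}e^{R^2}.
$$

Let $\psi_c(x)$ be the average of $\operatorname{Re}\Psi(x+ig_a)$ over $n$ draws $g_a$, which are then kept fixed. The expected squared $L^2(\phi)$ distance between $b'\psi_c$ and $\sqrt{\phi(\cdot-\mu)/\phi}$ is at most twice the last bound plus $2e^{R^2/2}/n$. We make this smaller than $\varepsilon^2/(1000K)$ by choosing $C$ large and then $n$ and $1/\eta$ of size $J^{O(1)}$.

Return to the original coordinates. Put $f_0=J^{-1}\sum_j\phi(\cdot-c_j)$, and let $\psi$ be the concatenation of the vectors $\psi_{c_j}\sqrt{\phi(\cdot-c_j)/f_0}$. With probability $0.995$, we have $\int\|\psi\|^2f_0\le1000JK(s+1)$, and every covered group has a vector $b_k$ with $\|b_k\|^2\le e^{R^2/2}$ and

$$
\big\|(b_k'\psi)\sqrt{f_0}-\sqrt{\phi(\cdot-\mu_k)}\big\|_{L^2}\le\varepsilon .
$$

Since $\int\phi(\cdot-\mu_k)^2/f_0\le Je^{R^2}$, the Markov and Cauchy–Schwarz inequalities give $L=J^{O(1)}$, $L\ge e^{R^2/2}$, such that $\|\psi\|>L$ has probability at most $\varepsilon^2$ in each covered group. Set $\psi=0$ on that event. The last bound then holds with $2\varepsilon$. If $f$ is the true density and $\Theta_*=\sum_{k\text{ covered}}\alpha_kb_kb_k'$, the function $r_*=\psi'\Theta_*\psi$ therefore satisfies $\|f-f_0r_*\|_{L^1}\le8\varepsilon$.

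For $\Theta\succeq0$ with $\operatorname{tr}\Theta\le L$, put $r_\Theta=\varepsilon+\psi'\Theta\psi$. The loss $\int f_0r_\Theta-\int f\log r_\Theta$ is convex and has unbiased stochastic gradients of norm at most $2L^2/\varepsilon$. Projected stochastic gradient descent thus finds an $\varepsilon$-minimizer $\hat\Theta$ in $J^{O(1)}$ steps with probability $0.999$.

Because $|\log r_\Theta|=O(\log J)$, the loss equals

$$
\mathcal D(\Theta)=\int f_0\{r_*\log(r_*/r_\Theta)-r_*+r_\Theta\}
$$

up to a constant and an error $O(\varepsilon\log J)$. Now $\mathcal D(\Theta_*)\le\varepsilon$ and $\mathcal D(\Theta)\ge\int f_0(\sqrt{r_*}-\sqrt{r_\Theta})^2$. Hence the density proportional to $f_0r_{\hat\Theta}$ is within $O(\sqrt{\varepsilon\log J})$ of $f$ in total variation. It can be sampled by rejection from $f_0$, since $\varepsilon\le r_{\hat\Theta}\le\varepsilon+L^3$. ∎

## Appendix B. Proofs

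We use three standard facts. First, if $\xi_1,\dots,\xi_h$ are independent normal variables with unit variances and arbitrary means, then

$$
\mathbb P(\xi_1^2+\dots+\xi_h^2<1/4)\le\prod_i\mathbb P(|\xi_i|<1/2)\le2^{-h}.\tag{5}
$$

Second, if $v,w$ are jointly normal with cross-covariance matrix $\Gamma$, then for polynomials $f,g$,

$$
\mathrm E\{f(v)g(w)\}=\sum_{l\ge0}\frac1{l!}\big\langle\mathrm E\nabla^lf(v),\ \Gamma^{\otimes l}\,\mathrm E\nabla^lg(w)\big\rangle.\tag{6}
$$

This is immediate for exponentials of linear functions, and follows for polynomials by comparing coefficients.

The third fact is Tchakaloff's theorem (Bayer and Teichmann, 2006). A distribution on $\mathbb R^d$ with finite moments of order $j$ shares its moments up to that order with a distribution on at most $\binom{d+j}{j}$ points of its support. For $d\ge4$ and $j\ge2$, this number is at most $d^j$.

**Proof of Lemma 1.**

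*Normalization.* By (5), $\nu_i\ge\lambda_{\min}(S_i)/4$ except with probability $10K2^{-m}$. With probability at least $0.9/K$, a difference is pure and has squared norm at most $2m\lambda_{\max}(S_i)$. Thus, with probability $0.99$, both $\nu_i$ lie between these bounds.

From now on, $y_i$, $S_i$ and $\gamma$ refer to the transformed variables. Then $I\preceq S_i\preceq\ell I$ and $1/(2\ell)\le\gamma\le2\ell$, and $\lambda_*=\gamma/(1+\gamma)$ satisfies

$$
\|(1-\lambda_*)S_2-\lambda_*S_1\|\le2\rho_0\ell\le\beta .
$$

Both $\lambda_*$ and $1-\lambda_*$ are at least $1/(3\ell)$. It therefore suffices to prove $|\hat\lambda-\lambda_*|\le\ell^9\sqrt\beta=\rho\ell^{-2}$.

With probability $0.96$, each $y_i^*$ comes from a group of weight at least $1/(100K)$ and has, after rescaling, squared distance at most $100\ell m$ from its group mean. We condition on such $y_1^*,y_2^*$. Restricting to these two groups and applying Jensen's inequality gives

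$$
\mathrm E\omega\ge(100K)^{-2}e^{-101\beta\ell m}\ge m^{-3t}.\tag{7}
$$

*The weighted distribution.* Multiplying the law of $(y_1,y_2)$ by $\omega$ gives a sum of at most $K^2$ normal distributions, with weights $\tilde\alpha_k$ that add up to $\mathrm E\omega$. Write $\mathrm E_k$ for their expectations. In each of them, $y_1$ and $y_2$ are independent with covariances $\tilde S_i=(S_i^{-1}+\beta I)^{-1}$. These satisfy $I/2\preceq\tilde S_i\preceq\ell I$ and $\|\tilde S_i-S_i\|\le\beta\ell^2$.

The cross-covariance of $v$ and $w_\lambda$ is $\Gamma(\lambda)=(1-\lambda)\tilde S_2-\lambda\tilde S_1$. For complex $\lambda$ with $|\lambda-\lambda_*|\le2\beta$,

$$
\|\Gamma(\lambda)\|\le\beta+\beta\ell^2+4\beta\ell\le2\beta\ell^2.\tag{8}
$$

Put $r^2=2\|y_1\|^2+2\|y_2\|^2$. For $\lambda$ within $2\beta$ of $[0,1]$ and $0\le j\le s$,

$$
\|v\|\le r,\qquad\|w_\lambda\|\le r,\qquad\omega r^{2j}\le(2s/\beta)^j.\tag{9}
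$$

*The index is small near $\lambda_*$.* For a symmetric tensor $a$, let $f_a(v)=\langle a,v^{\otimes s}\rangle$. Let $\mathcal V$ be the space of all real $a$ such that $\mathrm E_k\nabla^lf_a(v)=0$ for every $k$ and every $l\le7s/8=56t$. Its codimension is at most $K^2\binom{m+56t}{56t}$. Since $s\le\sqrt m$ by Assumption 1,

$$
N=\frac m{m+s}\binom{m+s}{s}\ge\frac12\Big(\frac ms\Big)^{8t}\binom{m+56t}{56t}\ge\frac12m^{4t}\binom{m+56t}{56t}.
$$

As $K^2\le m^{2t}$, we have $\dim\mathcal V>N/2$.

Let $a\in\mathcal V$ and a complex symmetric tensor $b$ have unit norm. Apply (6) to $f_a(v)f_b(w_\lambda)$ in each component. The identity extends to complex $\lambda$ because both sides are polynomials in $\lambda$. Only the terms $l=s-j$ with $j<s/8$ remain. We have $\|\nabla^{s-j}f_a(v)\|\le s^{s-j}\|v\|^j$, the same bound for $f_b$, and $\sum_k\tilde\alpha_k(\mathrm E_kr^j)^2\le\mathrm E(\omega r^{2j})$. Hence (8) and (9) give, for $|\lambda-\lambda_*|\le2\beta$,

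$$
|a'H(\lambda)b|\le\sum_{j<s/8}(2s^2\ell^2\beta)^{s-j}(2s/\beta)^j\le\ell^{4s}\beta^{3s/4}=:\eta .
$$

By Parseval's identity, $\|a'M(\lambda)\|^2$ is the mean of $\|a'H\|^2$ over the circle of radius $\beta$ around $\lambda$. Let $\lambda_1$ be a grid point within $\beta$ of $\lambda_*$. Then $\|a'M(\lambda_1)\|\le\eta$ for all unit $a\in\mathcal V$, and the min-max principle yields $\tau(\lambda_1)\le\eta$.

*Sampling error.* By (9) and Parseval's identity, $M(\lambda)$ is the expectation of a matrix of Frobenius norm at most $(2s/\beta)^s$. Since $\eta\ge\beta^s$ and $2s\le1/\beta$, Chebyshev's inequality shows that its sample version is within $\eta$ of it at all grid points, with probability $0.99$. On this event, $\tau(\hat\lambda)\le3\eta$.

*The index is small nowhere else.* For each of $\lambda=\lambda_1$ and $\lambda=\hat\lambda$, we have $\|a'M(\lambda)\|\le3\eta\|a\|$ on a subspace of dimension greater than $N/2$. Choose a unit tensor $a$ in the intersection of these subspaces, and put $h(\lambda)=a'H(\lambda)a$. The root mean square of $h$ is at most $3\eta$ on both circles of radius $\beta$.

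Since $w_\lambda=y_2-\lambda v$ and $s$ is even, the coefficient of $\lambda^s$ in $h$ is $h_s=\mathrm E\{\omega f_a(v)^2\}$. Apply (6) with $w=v$ and $\Gamma=\tilde S_1+\tilde S_2\succeq I$. All terms are nonnegative and the term $l=s$ is at least one. By (7), $h_s\ge m^{-3t}$.

Let $z_1,\dots,z_s$ be the roots of $h$, and let $d=|\hat\lambda-\lambda_1|$. Every root is at distance at least $d/2$ from one of the two centers. So one center, $\lambda_0$ say, has at least $s/2$ roots at that distance or more. By Jensen's formula, the geometric mean of $|h|$ on its circle is

$$
h_s\prod_{i=1}^s\max\{\beta,|z_i-\lambda_0|\}\ge m^{-3t}(d/2)^{s/2}\beta^{s/2}.
$$

The geometric mean is at most $3\eta=3\ell^{4s}\beta^{3s/4}$, so $d\le2m\ell^8\sqrt\beta$. Thus $|\hat\lambda-\lambda_*|\le d+\beta\le\ell^9\sqrt\beta$.

The failure probabilities add up to less than $0.1$. Since $N\le m^s$, the cost is $\beta^{-O(s)}=(m/\rho)^{O(t)}$. ∎

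**Proof of Lemma 2.** Suppose first that all 100 differences of a batch are pure, and consider one update. Write $B_j=B^{[j,j]}$ and $A_+=A^{[j_+,j_+]}$. If $\xi B_j^{-1}\preceq\hat B^{-1}\preceq\chi\xi B_j^{-1}$, the new $\hat A$ lies between $\xi$ and $\chi\xi$ times

$$
\sum_iY_i^{[j_+,j]}B_j^{-1}(Y_i^{[j_+,j]})'=A_+^{1/2}ZZ'A_+^{1/2},
$$

where $Z$ is a $j_+\times100j$ standard normal matrix. This comparison is deterministic, so the dependence of $\hat B$ on the batch does not matter.

The singular values of $Z$ lie within $\sqrt{j_+}+x$ of $10\sqrt j$ except with probability $2e^{-x^2/2}$ (Davidson and Szarek, 2001). With $x=3\sqrt j$, the condition number of $ZZ'$ is at most $9$. The same applies to the update of $\hat B$, and the failure probabilities over all updates add up to less than $0.05$. Both final relative condition numbers are then at most $9^{\lceil\log_2m\rceil}\le m^4$. A batch is pure with probability at least $K^{-100}$, so the list contains such a candidate $c_1$ except with probability $e^{-9}$.

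Let $c_0=(A^{[m,m]},B^{[m,m]})$, and let $a_i,b_j$ be its eigenvalues relative to a candidate $c=(\hat A,\hat B)$. All candidates are almost surely positive definite. Given the labels, a new difference satisfies

$$
\|\hat A^{-1/2}Y^{[m,m]}\hat B^{-1/2}\|_F^2=\sum_{i,j}a_ib_j\xi_{ij}^2,
$$

where the $\xi_{ij}$ are independent normal variables with unit variances. Apply (5) to $\xi_{11},\dots,\xi_{1h}$ and to $\xi_{11},\dots,\xi_{h1}$. Except with probability $200K^{101}2^{-m/2}<0.001$, every rescaled candidate then satisfies

$$
\delta(c_0,c)\le4.\tag{10}
$$

Except with probability $e^{-9}$, one of the new differences is pure and has standardized squared norm at most $2m^2$. Every rescaled candidate then has $a_1b_1\ge1/(2m^2)$. For $c_1$ this gives $a_mb_m\ge m^{-11}$. The two matrices of $c_1$ are bounded above by those of $c_0$ divided by $a_m$ and $b_m$, respectively. Monotonicity of eigenvalues yields, for every $c$,

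$$
\delta(c_1,c)\le m^{11}\delta(c_0,c),\qquad\delta(c,c_0)\le m^{11}\delta(c,c_1).
$$

By the first inequality and (10), $c_1$ qualifies in step 4. By the second, the returned candidate $c$ has $\delta(c,c_0)\le m^{23}$. The eigenvalues of $c_0$ relative to it therefore satisfy

$$
a_1b_h\le4,\qquad a_mb_h\ge a_mb_{m+1-h}\ge m^{-23}.
$$

Hence $a_1/a_m\le m^{24}$, and likewise $b_1/b_m\le m^{24}$. ∎

**Proof of Theorem 1.** Condition on the success of Algorithm 2. The vectors in step 2 have covariances $A_{11}S$ and $(u'Au)S$, where $S=B_0^{-1/2}B^{[m,m]}B_0^{-1/2}$ has condition number at most $m^{24}$. Lemma 1 therefore applies. Algorithm 3 makes $O(D^2\log\kappa)$ calls, each on fresh data, and taking medians makes their total failure probability less than $0.01$. With $\bar A=A/A_{11}$, every $\hat a(u)$ then estimates $u'\bar Au$ with relative error at most $\zeta/p$.

Consider one round of step 3. Put $P=F'\bar AF$ and let $\chi$ be its condition number. By polarization,

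$$
|G_{ij}-P_{ij}|\le(\zeta/p)(P_{ii}+P_{jj})/2,
$$

so $\|G-P\|\le\zeta\|P\|$. It follows that

$$
P\preceq G+2\zeta\|G\|I\preceq P+4\zeta\|P\|I\preceq(1+4\zeta\chi)P .
$$

After the update, the eigenvalues of $F'\bar AF$ lie in $[(1+4\zeta\chi)^{-1},1]$. Initially $\chi\le\kappa$. Since $4\zeta\le1/4$, we have $\chi\le2$ after $\lceil\log\kappa\rceil+1$ rounds. The last round gives $\hat A\approx_{8\zeta}A/A_{11}$. In the same way, $\hat B\approx_{8\zeta}B/B_{11}$.

In step 5, $y_2$ has covariance $S_2\approx_{8\zeta}A_{11}B_{11}I_m$, and $8\zeta\le(\rho/2)^2m^{-1200}$. Lemma 1 gives $\hat\gamma\approx_{\rho/2}A_{11}B_{11}$. As $\rho/2+16\zeta\le\rho$, we conclude that $\hat\Sigma\approx_\rho\Sigma$. Each run of Algorithm 1 costs $(D/\rho)^{O(t)}$ and $K\le D^t$, which gives the cost bound. ∎

**Proof of Corollary 1.** If $K>D$, take the whole space. Otherwise, apply Theorem 1 with $\rho=\alpha\varepsilon^2/100$. Then $x=\hat\Sigma^{-1/2}\operatorname{vec}(X)$ is a $K$-mixture with covariance $S\approx_\rho I$. Denote its group means by $\mu_k$, its mean by $\bar\mu$ and its total covariance matrix by

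$$
\Gamma=S+\sum_k\alpha_k(\mu_k-\bar\mu)(\mu_k-\bar\mu)'.
$$

The group means of $\Gamma^{-1/2}(x-\bar\mu)$ have squared norms at most $1/\alpha$, so the fourth moment of its norm is $O(D^2/\alpha^2)$. By Chebyshev's inequality, $\{D/(\alpha\rho)\}^{O(1)}$ observations give a sample covariance matrix $\hat\Gamma\approx_\rho\Gamma$ with probability $0.99$.

Let $\mathcal E$ be the span of its $K-1$ leading eigenvectors. The $K$th eigenvalue of $\Gamma$ is at most $e^\rho$. Every unit vector $u\perp\mathcal E$ thus has $u'\Gamma u\le e^{3\rho}$, and

$$
\alpha\langle u,\mu_k-\bar\mu\rangle^2\le e^{3\rho}-e^{-\rho}\le5\rho .
$$

So $\mu_k-\mu_l$ is within $2\sqrt{5\rho/\alpha}\le\varepsilon/2$ of $\mathcal E$.

Define $\mathcal W$ by $\operatorname{vec}(\mathcal W)=\hat\Sigma^{-1/2}\mathcal E$. If $\operatorname{vec}(W)=\hat\Sigma^{-1/2}w$, then $\|W\|_\Sigma=\|S^{1/2}w\|$, and $W_{kl}$ corresponds to $w=S^{-1}(\mu_k-\mu_l)$. Its distance from $\mathcal W$ is therefore at most $e^{\rho/2}\{\varepsilon/2+(e^\rho-1)e^{\rho/2}\Delta_{kl}\}\le\varepsilon(1+\Delta_{kl})$. ∎

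Before proving Theorem 2, we show how a small covariance error is represented by additional groups. The argument is moment matching, as in Ghosal and van der Vaart (2001).

**Lemma B1.** *Let $\Omega\succeq0$ be $d\times d$ with $d\ge4$, let $l\ge0$ be an integer, and put $\xi=(\operatorname{tr}\Omega)^{\max\{l,1\}}$. There is a random vector $\theta$ with at most $d^{2l}$ values such that $\mathbb P(\|\theta\|^2>2l)\le\xi$ and such that, for independent $g\sim\mathcal N(0,I)$, the law of $\theta+g$ is within total variation distance $\xi$ of $\mathcal N(0,I+\Omega)$.*

*Proof.* The $j$th derivative of $\phi$ in a unit direction has $L^1$ norm at most $\sqrt{j!}$. The Taylor polynomial in $\theta$ of degree $j-1$ therefore approximates $\phi(\cdot-\theta)$ in $L^1$ to within $\|\theta\|^j/\sqrt{j!}$. For $l=0$, take $\theta=0$ and average this bound, with $j=2$, over $\mathcal N(0,\Omega)$.

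For $l\ge1$, use Tchakaloff's theorem to match the moments of $\mathcal N(0,\Omega)$ up to order $2l$. Under both mixing distributions,

$$
\mathrm E\|\theta\|^{2l}\le(2l-1)!!\,(\operatorname{tr}\Omega)^l\le\sqrt{(2l)!}\;\xi .
$$

The Taylor polynomials of degree $2l-1$ have equal expectations, so the two densities differ by at most $2\xi$ in $L^1$. The tail bound follows from Markov's inequality and $\sqrt{(2l)!}\le(2l)^l$. ∎

**Proof of Theorem 2.** Apply Theorem 1 with $\rho=D^{-C_1-2}$, where $C_1$ is a large absolute constant, and replace $\hat\Sigma$ by $e^{-\rho}\hat\Sigma$. Then $\hat\Sigma\preceq\Sigma$, and $x=\hat\Sigma^{-1/2}\operatorname{vec}(X)$ has components $\mathcal N(\mu_k,I+\Omega)$ with $\Omega\succeq0$ and $\operatorname{tr}\Omega\le D^{-C_1}$.

Let $J=\lceil100K/\varepsilon\rceil$, and let $l$ be the largest integer with $D^l\le J$. Since $DJ\le D^{3\max\{l,1\}}$, Lemma B1 applies with $\xi\le(DJ)^{-C_1/3}$. Replace each component by the law of $\mu_k+\theta+g$. This gives a mixture with identity covariance and at most $KJ^2\le J^3$ components. An observation of $x$ and its label $k$ can be coupled to one from this mixture, except with probability $\xi$.

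With $J^3$ components, the procedures of Proposition A1 use $(DJ)^{O(1)}$ observations, and the exponent does not depend on $C_1$. We can therefore fix $C_1$ so that, with probability $0.99$, all couplings succeed and all displacements satisfy $\|\theta\|^2\le2l$. We run the procedures on $x$; the auxiliary mixture is used only in the analysis. Proposition A1 ii), followed by the inverse linear transformation, proves i).

For ii), apply Proposition A1 i) with $J^3$ observations. Since $l\le\log J$, every center is within $R$ of the corresponding $\mu_k$, where $\sqrt{\log J}\le R=O(\sqrt{\log J})$. The groups that receive no center have expected total weight at most $K/J^3$, hence weight at most $\varepsilon/2$ with probability $0.99$.

For $C$ large, $\|\mu_k-\mu_{k^*}\|\ge\Delta_{kk^*}\ge10R$ whenever $k\ne k^*$. Centers of the same group are then within $2R$ of each other, while centers of different groups are at least $8R$ apart. We keep one center for each represented group and assign $x$ to the nearest one, which is a linear discriminant rule.

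An observation from a represented group is assigned to a given wrong center only if its noise exceeds $3R$ in a fixed direction. The noise has variance at most $2$ in that direction, so this has probability at most $e^{-9R^2/4}\le J^{-2}$. The total error is at most $\varepsilon/2+K/J^2\le\varepsilon$. ∎

**Proof of Theorem 3.** Let $P_0=\mathcal N_{p\times m}(0,I,I)$.

i) Write the covariance of the first row as $(1-3\rho)(I+\Omega)$, so that $\operatorname{tr}\Omega\le6m\rho$. Lemma B1 with $l=\lfloor t/2\rfloor$ gives a mixture (1) with at most $m^t$ groups, $A=I-3\rho e_1e_1'$ and $B=I$, within total variation distance $(6m\rho)^l$ of $P_0$. Since $1-3\rho<e^{-2\rho}$, no estimate is accurate for both models. Success with probability $0.9$ under both, from $n$ observations, requires $n(6m\rho)^l\ge0.8$.

ii) We adapt the hidden direction construction of Diakonikolas et al. (2017) and the correlation argument of Feldman et al. (2017). Put $c=32t\log m/m$, which is at most $1/2$ by Assumption 1.

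The $t$-point Gauss quadrature for $\chi^2_m$ matches its first $2t-1$ moments. Its nodes are the eigenvalues of the tridiagonal matrix with diagonal elements $m+4i$, $0\le i<t$, and off-diagonal elements $2\sqrt{i(i+m/2-1)}$, $1\le i<t$. By Gershgorin's theorem they lie in $[m/2,3m/2]$. Use $c$ times this distribution for the squared length of a spherical vector, and apply Tchakaloff's theorem. We obtain at most $m^t$ points $\theta_k$, with weights $\alpha_k$ and $cm/2\le\|\theta_k\|^2\le3cm/2$, that match the moments of $\mathcal N(0,cI_m)$ up to order $t$.

Consequently, $Q=\sum_k\alpha_k\mathcal N(\theta_k,(1-c)I)$ matches the moments of $\mathcal N(0,I)$ up to order $t$. Let $L$ be its density with respect to $\mathcal N(0,I)$. By convexity, under $\mathcal N(0,I)$,

$$
\mathrm EL^2\le(1-c^2)^{-m/2}\max_ke^{\|\theta_k\|^2/(1+c)}\le e^{2cm}=m^{64t}\le p^{t/8}.
$$

The event that $\langle y,\theta_k\rangle\ge\|\theta_k\|^2/2$ for some $k$ has probability at most $Ke^{-cm/16}=m^{-t}$ under $\mathcal N(0,I)$, and at least $1-m^{-2t}$ under $Q$. The total variation distance between the two is thus at least $0.9$.

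For a unit vector $u\in\mathbb R^p$, let

$$
P_u=\sum_k\alpha_k\,\mathcal N_{p\times m}(u\theta_k',\,I-cuu',\,I).
$$

Its density with respect to $P_0$ is $L(X'u)$, so it is at total variation distance at least $0.9$ from $P_0$. Independent uniform unit vectors satisfy $\mathbb P(|u'u^*|>p^{-1/4})\le2e^{-\sqrt p/2}$. Hence there are at least $e^{\sqrt p/5}$ unit vectors whose pairwise inner products are at most $p^{-1/4}$ in absolute value. The Hermite expansion of $L-1$ has no terms of degree $t$ or less, so any two of them satisfy

$$
\big|\mathrm E_0\big[\{L(X'u)-1\}\{L(X'u^*)-1\}\big]\big|\le|u'u^*|^{t+1}\,\mathrm EL^2\le p^{-t/8}.
$$

Suppose that a query $f$ has $\mathrm E_uf-\mathrm E_0f>2p^{-t/16}$ for $n$ of these vectors. Summing and applying the Cauchy–Schwarz inequality gives $4n^2p^{-t/8}\le np^{t/8}+n^2p^{-t/8}$, so $n\le p^{t/4}/3$. The same holds for $-f$. Thus $\mathrm E_0f$ is a valid answer for all but $p^{t/4}$ of the distributions $P_u$.

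Run the algorithm with the answers $\mathrm E_0f$. Averaging over $u$ and its internal randomness, we find a $P_u$ for which all answers are valid with probability at least $1-p^{t/4}e^{-\sqrt p/30}\ge0.9$. If the output is within $0.4$ of $P_0$ with probability $2/3$, the algorithm fails on this $P_u$ with probability at least $2/3-0.1>1/3$. ∎
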